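\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Li}{\mathcal L^{(1,\infty)}}
\newcommand{\Lp}{\mathcal L^{(p,\infty)}}
\newcommand{\tom}{\tilde\omega}

\title[Dixmier traces and zeta functions]
{Dixmier traces and zeta functions via the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L51; secondary 47B10, 58B34, 40E05}
\keywords{Dixmier trace, zeta function, heat semigroup}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carey, Rennie, Sedaev and
Sukochev which recovers the Dixmier trace, and its domain, from the
zeta function in a semifinite von Neumann algebra. One inequality for
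the polynomials $1-(1-x)^N$ handles both ordinary and generalised
limits, and it also gives the heat semigroup formula. No Tauberian
theorem or approximation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Dixmier trace is defined through singular values, but in practice it
is usually computed from the zeta function. For positive compact
operators and ordinary limits, the link between the two is due to
Connes \cite[p.~306]{Co}. Carey, Phillips and Sukochev \cite{CPS}
extended it to semifinite von Neumann algebras and generalised limits.
Carey, Rennie, Sedaev and Sukochev \cite{CRSS} then weakened the
invariance required of the generalised limit, and showed that the zeta
function also detects membership of the Dixmier ideal. Later
extensions can be found in \cite{SZ,SUZ,GS}.

The proof in \cite{CRSS} has three stages. First, the zeta function is
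written as a Laplace--Stieltjes transform. Next, Karamata's Tauberian
theorem, or its weak$^*$ version \cite[Theorem 2.2]{CPS}, gives the
behaviour of the truncated traces $\tau(T\chi_{(1/t,\infty)}(T))$.
Both theorems rest on one-sided polynomial approximation of a
discontinuous function. Finally, a second limiting argument, based on
estimates for the distribution function, compares the truncated traces
with integrals of singular values.

Sukochev and Zanin \cite{SZ} gave another proof of the formula with
generalised limits. It retains the weak$^*$ Karamata theorem and
invokes a Lidskii type formula for Dixmier traces. Ordinary limits are
revisited in \cite{CS}, where the Tauberian implication is quoted from
\cite{CPS}. According to \cite[Section 3]{CPS}, Connes communicated a
simpler argument for ordinary limits in $\mathcal B(\mathcal H)$,
again by Karamata's method. Our purpose is to replace all three stages
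by one explicit estimate.

\subsection{Summary of the main results}
Let $\cN$ be a von Neumann algebra with a faithful normal semifinite
trace $\tau$. For $0\le T\in\cN$ put
$\zeta(s)=\tau(T^s)\in[0,\infty]$, and write $T\in\cZ_p$ if
$\limsup_{r\to\infty}\frac1r\zeta(p+\frac1r)<\infty$. The remaining
notation is recalled in Sections 2 and 3. The following is the main
result of \cite{CRSS}: it combines Theorems 4.5 and 4.11 there with
their consequences for $p>1$.

\begin{thm}\label{main}
Let $0\le T\in\cN$ and $1\le p<\infty$.
\begin{enumerate}
\item[(i)] $T\in\cZ_p$ if and only if $T^p\in\Li$.
\item[(ii)] If $T\in\cZ_p$, and the generalised limit $\omega$ is
invariant under $D_2$ and under $P^\alpha$ for all $\alpha>1$, then
\[
\tom\text{-}\lim_{r\to\infty}\frac1r\,\zeta\Big(p+\frac1r\Big)
=p\,\tau_\omega(T^p).
\]
\item[(iii)] If one side of
\[
\lim_{r\to\infty}\frac1r\,\zeta\Big(p+\frac1r\Big)
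=p\lim_{t\to\infty}\frac1{\log(1+t)}\int_0^t\mu_s(T)^p\,ds
\]
exists and is finite, then so does the other, and they are equal. In
that case $T\in\cZ_p$, and the common value is $p\,\tau_\omega(T^p)$
for every Dixmier trace $\tau_\omega$.
\end{enumerate}
\end{thm}

Here is the idea for $p=1$. Let $0\le T\le1$ lie in $\Li$, fix an
integer $N\ge1$, and put $Y=(1-T^{1/r})^N$. Bernoulli's inequality
gives, for large $r$,
\[
\Big|\int_0^{(3N)^r}\mu_t(T)\,dt-\tau\big(T(1-Y)\big)\Big|
\le 4\,\tau\big(TY(1-Y)\big)+1 .
\]
By the binomial theorem, both traces are finite linear combinations of
values of $\zeta$. Divide by $r$ and take either kind of limit. If $L$
is the corresponding limit of $\frac1r\zeta(1+\frac1r)$, the result is
\[
\Big|\log(3N)\,\tau_\omega(T)
-\Big(1+\frac12+\dots+\frac1N\Big)L\Big|\le4L .
\]
As $N$ is arbitrary, $\tau_\omega(T)=L$.

The results are known, and our contribution is this estimate and the
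proof built on it. Several ingredients are borrowed. Testing a
Tauberian hypothesis against polynomials is Karamata's idea
\cite{Ka}. Polynomials like ours, controlled by Bernoulli's
inequality, appear in elementary proofs of the Weierstrass and
Stone--Weierstrass theorems \cite{Ku,BD}. Using $Y(1-Y)$ to measure
how far $Y$ is from a projection is a standard device. The observation
that singular values below $1/R$ contribute at most $1$ to
$\int_0^R\mu_t(T)\,dt$ comes from \cite[Proposition 2.4]{CPS}.

Theorem \ref{main} is proved in Section 4. Section 5 derives the heat
semigroup formula of \cite{CRSS} in the same way. We do not discuss
the application to spectral triples in \cite[Section 6]{CRSS}.

\section{Preliminaries: singular values and ideals}

The generalised singular values of $T\in\cN$ are
\[
\mu_t(T)=\inf\{s\ge0:\ \tau(\chi_{(s,\infty)}(|T|))\le t\},
\qquad t>0 .
\]
They are non-increasing in $t$ and bounded by $\|T\|$. The proof of
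Theorem \ref{main} needs one fact about them
\cite[Lemma 2.5 and Corollary 2.8]{FK}: if $\varphi$ is continuous and
increasing on $[0,\infty)$ and $\varphi(0)=0$, then
\begin{equation}\label{FK}
\mu_t(\varphi(|T|))=\varphi(\mu_t(T)),\qquad
\tau(\varphi(|T|))=\int_0^\infty\varphi(\mu_t(T))\,dt .
\end{equation}

The ideal $\Li$ consists of those $T\in\cN$ for which
\[
\|T\|_{(1,\infty)}
=\sup_{t>0}\frac1{\log(1+t)}\int_0^t\mu_s(T)\,ds<\infty .
\]
For $p>1$, the ideal $\Lp$ is given by the condition
$\mu_t(T)=O(t^{-1/p})$.

Throughout we write $f(t)=\mu_t(T)$ and, for $r>0$,
\[
A(r)=\frac1r\int_0^{e^r}f\,dt,\qquad
Z(r)=\frac1r\,\tau(|T|^{1+1/r})=\frac1r\int_0^\infty f^{1+1/r}\,dt .
\]
A subscript indicates the operator when it is not $T$. Since $f$ is
bounded, $T\in\Li$ if and only if $\limsup_{r\to\infty}A(r)<\infty$.

\section{Generalised limits and Dixmier traces}

A \emph{generalised limit} is a positive linear functional $\omega$ on
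$L_\infty(0,\infty)$ which extends the limit at $+\infty$. It ignores
bounded intervals, so it can be applied to any measurable function
that is bounded near $+\infty$. Put
\[
(D_2g)(t)=g(t/2),\qquad (P^\alpha g)(t)=g(t^\alpha),\qquad
(Mg)(t)=\frac1{\log t}\int_1^tg(s)\,\frac{ds}s .
\]
If $\omega$ is $D_2$-invariant, the associated Dixmier trace of
$0\le T\in\Li$ is
\[
\tau_\omega(T)=\omega\text{-}\lim_{t\to\infty}
\frac1{\log(1+t)}\int_0^t\mu_s(T)\,ds .
\]

Define a second generalised limit by $\tom(g)=\omega(g\circ\log)$.
Since $\log(1+t)\sim\log t$, we have
\begin{equation}\label{dix}
\tau_\omega(T)=\tom(A).
\end{equation}
If $\omega$ is $P^\alpha$-invariant for all $\alpha>1$, then
\begin{equation}\label{inv}
\tom\big(g(\alpha\,\cdot)\big)=\tom(g)\qquad\text{for all }\alpha>0 .
\end{equation}
For $\alpha>1$ this restates the hypothesis. Applying that case to
$g(\cdot/\alpha)$ gives the rest.

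\section{The Dixmier trace and the zeta function}

\subsection{Describing $\Li$ by the zeta function}
We start with the Hardy--Littlewood--P\'olya inequality, allowing an
additive constant. The case $K=0$ is the usual way to bound the zeta
function; see \cite[Lemma 2.1]{CPS}.

\begin{lemma}\label{HLP}
Let $u,v\ge0$ be bounded non-increasing functions on $(0,\infty)$, and
let $K\ge0$. If $\int_0^t(u-v)\le K$ for all $t>0$, then for $s>0$
\[
\int_0^\infty u^{1+s}\le\int_0^\infty v^{1+s}+(1+s)K\|u\|_\infty^s .
\]
\end{lemma}

\begin{proof}
By convexity, $u^{1+s}\le v^{1+s}+(1+s)u^s(u-v)$. Each nonempty set
$\{u^s>y\}$ is an interval with left endpoint $0$, so for $R>0$
\[
\int_0^Ru^s(u-v)\,dt
=\int_0^{\|u\|_\infty^s}\!\int_{(0,R)\cap\{u^s>y\}}(u-v)\,dt\,dy
\le K\|u\|_\infty^s .
\]
Integrate the first inequality over $(0,R)$ and let $R\to\infty$.
\end{proof}

\begin{thm}\label{ideal}
For every $T\in\cN$, with limits taken in $[0,\infty]$ as
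$r\to\infty$,
\[
\liminf A\le\liminf Z\le\limsup Z\le\limsup A\le e\limsup Z .
\]
In particular, $T\in\Li$ if and only if $Z$ is bounded near $\infty$.
If $A$ converges, then $Z$ converges to the same limit.
\end{thm}

\begin{proof}
Let $g(t)=c/(1+t)$ with $c>0$. Then $\int_0^tg=c\log(1+t)$ and
$\frac1r\int_0^\infty g^{1+1/r}=c^{1+1/r}$. If $c>\limsup A$, then
$\int_0^t(f-g)$ is bounded above, and Lemma \ref{HLP} gives
$Z(r)\le c^{1+1/r}+O(1/r)$. If $c<\liminf A$, then $\int_0^t(g-f)$ is
bounded above, and the lemma gives $c^{1+1/r}\le Z(r)+O(1/r)$. This
proves the third and first inequalities.

For the last, note that $f\le e^{-r}+ef^{1+1/r}$, because $ef^{1/r}>1$
wherever $f>e^{-r}$. Integration over $(0,e^r)$ gives
$A(r)\le1/r+eZ(r)$.
\end{proof}

\begin{rem}
The estimates in \cite[Theorem 4.5]{CRSS} follow, with the same
constants. That theorem also identifies $\limsup A$ with the distance
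in $\Li$ from $T\in\Li$ to the trace class elements of $\cN$. We do
not need this, but it is quickly checked. For $X$ of trace class,
\[
\int_0^t\mu_s(T)\,ds\le\int_0^t\mu_s(T-X)\,ds+\tau(|X|)
\]
by subadditivity of $T\mapsto\int_0^t\mu_s(T)\,ds$
\cite[Theorem 4.4]{FK}. So the distance is at least $\limsup A$.
Conversely, write $T=U|T|$ and take $X=U(|T|-\delta)_+$ with
$\delta>0$. This is of trace class, and
$\mu_t(T-X)=\min(f(t),\delta)$. For any $t_0>0$ it follows that
\[
\|T-X\|_{(1,\infty)}\le\max\Big\{\frac{\delta t_0}{\log(1+t_0)},\
\sup_{t\ge t_0}\frac1{\log(1+t)}\int_0^tf\Big\}.
\]
Now let $\delta\to0$ and then $t_0\to\infty$.
\end{rem}

\subsection{The case $p>1$}
For $T\ge0$ we have
\begin{equation}\label{power}
\frac1r\,\zeta\Big(p+\frac1r\Big)=p\,Z_{T^p}(pr),\qquad
\mu_t(T^p)=\mu_t(T)^p .
\end{equation}
Thus Theorem \ref{ideal}, applied to $T^p$, proves Theorem
\ref{main}(i). In particular, positive elements of $\Lp$ lie in
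$\cZ_p$. The following example from \cite{CRSS} shows that the
converse fails.

\begin{ex}\label{example}
Let $T\ge0$ be a diagonal operator on $\ell_2$ such that
$\mu_t(T)^p$ equals $1$ on $(0,1)$ and $n2^{-n^2}$ on
$[2^{(n-1)^2},2^{n^2})$, $n\ge1$. For $t$ in the $n$th interval,
\[
\int_0^t\mu_s(T)^p\,ds=\tfrac12n^2+O(n),\qquad
\log t=n^2\log2+O(n).
\]
By Theorem \ref{ideal} and \eqref{power},
$\frac1r\zeta(p+\frac1r)\to p/(2\log2)$. However, $t\mu_t(T)^p\to n$
as $t\uparrow2^{n^2}$, so $T\notin\Lp$ when $p>1$.
\end{ex}

\subsection{Limits of zeta functions}
For an integer $N\ge1$ put
\[
Q_N(x)=1-(1-x)^N,\qquad H_N=1+\frac12+\dots+\frac1N,\qquad
\ell_N=\log(3N).
\]

\begin{lemma}\label{bern}
For $0\le x\le1$,
\[
4\big(Q_{2N}(x)-Q_N(x)\big)\ge
\begin{cases}
Q_N(x)&\text{if }x\le\frac1{2N},\\[2pt]
1-Q_N(x)&\text{if }x\ge\frac1{3N}.
\end{cases}
\]
\end{lemma}

\begin{proof}
With $y=(1-x)^N$, the left side is $4y(1-y)$ and $Q_N(x)=1-y$. In the
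first case $y\ge1-Nx\ge\frac12$. In the second case
$y\le(1+x)^{-N}\le(1+Nx)^{-1}\le\frac34$.
\end{proof}

For $T\in\Li$ and large $r$, the binomial theorem gives
\begin{equation}\label{ZN}
Z_N(r):=\frac1r\int_0^\infty f\,Q_N(f^{1/r})\,dt
=\sum_{n=1}^N\frac{(-1)^{n-1}}n\binom Nn Z\Big(\frac rn\Big),
\end{equation}
all terms being finite by Theorem \ref{ideal}. The sum of the
coefficients is
\begin{equation}\label{harm}
\sum_{n=1}^N\frac{(-1)^{n-1}}n\binom Nn
=\int_0^1\frac{Q_N(x)}x\,dx
=\int_0^1\sum_{k=0}^{N-1}(1-x)^k\,dx=H_N .
\end{equation}

\begin{prop}\label{keyprop}
Let $T\in\Li$ with $\|T\|\le1$, and fix $N\ge1$. For all sufficiently
large $r$,
\begin{equation}\label{key}
\big|\ell_NA(\ell_Nr)-Z_N(r)\big|
\le4\big(Z_{2N}(r)-Z_N(r)\big)+\frac1r .
\end{equation}
\end{prop}

\begin{proof}
Put $R=(3N)^r=e^{\ell_Nr}$ and $x=f(t)^{1/r}\in[0,1]$. Since
$Rf(R)\le\int_0^Rf=O(r)$, we have $f(R)\le(2N)^{-r}$ for large $r$.
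For such $r$ we claim that, at every $t>0$,
\[
f\,\big|\chi_{(0,R)}-Q_N(x)\big|
\le4f\,\big(Q_{2N}(x)-Q_N(x)\big)+\frac1R\,\chi_{(0,R)} .
\]
If $t\ge R$, then $x\le\frac1{2N}$ and the first case of Lemma
\ref{bern} applies. If $t<R$ and $f(t)\ge1/R$, then $x\ge\frac1{3N}$
and the second case applies. If $t<R$ and $f(t)<1/R$, the left side is
less than $1/R$. This proves the claim. Integrate it over
$(0,\infty)$ and divide by $r$.
\end{proof}

\begin{thm}\label{limits}
Let $T\in\Li$.
\begin{enumerate}
\item[(a)] If $\tom$ satisfies \eqref{inv}, then $\tom(A)=\tom(Z)$.
\item[(b)] If $Z(r)\to L$ as $r\to\infty$, then $A(r)\to L$.
\end{enumerate}
\end{thm}

\begin{proof}
For $c>0$ we have $A_{cT}=cA$ and
$Z_{cT}(r)=c^{1+1/r}Z(r)=cZ(r)+o(1)$. We may therefore assume
$\|T\|\le1$, so that \eqref{key} holds.

(a) Put $a=\tom(A)$ and $L=\tom(Z)$. By \eqref{inv}, \eqref{ZN} and
\eqref{harm}, $\tom(Z_N)=H_NL$. Applying $\tom$ to \eqref{key} gives
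\begin{equation}\label{final}
|\ell_Na-H_NL|\le4(H_{2N}-H_N)L\le4L .
\end{equation}
Divide by $\ell_N$ and let $N\to\infty$. Since $H_N/\ell_N\to1$, we
get $a=L$.

(b) Now $Z_N(r)\to H_NL$ by \eqref{ZN} and \eqref{harm}. So
\eqref{key} gives \eqref{final} both for $a=\liminf A$ and for
$a=\limsup A$. As before, both equal $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) has been proved. By \eqref{power} and \eqref{inv}, it
suffices to prove (ii) and (iii) for $p=1$. Part (ii) is then Theorem
\ref{limits}(a) together with \eqref{dix}.

For (iii), if $A$ or $Z$ has a finite limit, then $T\in\Li$ by Theorem
\ref{ideal}. The other function has the same limit, by Theorem
\ref{ideal} or Theorem \ref{limits}(b) respectively. By \eqref{dix},
this limit is $\tau_\omega(T)$ for every Dixmier trace.
\end{proof}

\section{The heat semigroup formula}

Let $0\le T\in\cZ_p$, $1\le p<\infty$, and let $q>0$. Put
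\[
h(\lambda)=\frac1\lambda\,\tau\big(e^{-\lambda^{-q/p}T^{-q}}\big),
\qquad\lambda>0,
\]
where the exponential is taken to vanish on $\ker T$.

In \cite[Section 5]{CRSS} the formula below is written with
$\omega(h)$ on the left, and $\omega$ is also assumed $M$-invariant.
For bounded $h$ this equals $\omega(Mh)$. But $h$ can be unbounded: in
Example \ref{example}, $h(2^{n^2}/n)\ge n/e$. In general, therefore,
the left side must be read as $\omega(Mh)$, as in \cite{SZ,CS}. In
that form $M$-invariance is not needed (cf.\ \cite{SUZ,GS}).

\begin{thm}
If $\omega$ is as in Theorem \ref{main}(ii), then $Mh$ is bounded near
$\infty$ and
\[
\omega(Mh)=\frac pq\,\Gamma\Big(\frac pq\Big)\tau_\omega(T^p)
=\frac1q\,\Gamma\Big(\frac pq\Big)\;
\tom\text{-}\lim_{r\to\infty}\frac1r\,\zeta\Big(p+\frac1r\Big).
\]
\end{thm}

\begin{proof}
Let $d\nu=h(\lambda)\,d\lambda/\lambda$ and
$c(s)=\frac pq\Gamma\big(\frac pq(1+s)\big)$. We begin, as in
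\cite{CRSS}, with the Mellin transform. By \eqref{FK}, Tonelli's
theorem and the substitution $v=\lambda^{-q/p}\mu_t(T)^{-q}$,
\[
\int_0^\infty\lambda^{-s}\,d\nu=c(s)\,\zeta(p+ps)<\infty,\qquad s>0 .
\]
For $s\le1$, the part of this integral over $(0,1)$ is at most
$c(1)\zeta(2p)$. Hence
\[
\widehat Z(r):=\frac1r\int_1^\infty\lambda^{-1/r}\,d\nu
=c(0)\,Z_{T^p}(r)+o(1).
\]
Define also
\[
\widehat A(r)=\frac1r\int_1^{e^r}d\nu=(Mh)(e^r),\qquad
\widehat Z_N(r)=\frac1r\int_1^\infty Q_N(\lambda^{-1/r})\,d\nu .
\]
The binomial theorem expresses $\widehat Z_N$ through $\widehat Z$ by
the sum in \eqref{ZN}. For $\lambda>1$ and $x=\lambda^{-1/r}$, the
condition $\lambda<(3N)^r$ is equivalent to $x>\frac1{3N}$. So Lemma
\ref{bern} gives
\[
\big|\chi_{(1,(3N)^r)}(\lambda)-Q_N(x)\big|
\le4\big(Q_{2N}(x)-Q_N(x)\big).
\]
Integrating against $\nu$ over $(1,\infty)$ and dividing by $r$, we
obtain
\[
\big|\ell_N\widehat A(\ell_Nr)-\widehat Z_N(r)\big|
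\le4\big(\widehat Z_{2N}(r)-\widehat Z_N(r)\big).
\]
The case $N=1$ shows that $\widehat A$ is bounded near $\infty$.
Applying $\tom$ gives \eqref{final} with $a=\tom(\widehat A)$ and
$L=\tom(\widehat Z)$, so these two numbers are equal. Therefore
\[
\omega(Mh)=\tom(\widehat A)=c(0)\,\tom(Z_{T^p})
=c(0)\,\tau_\omega(T^p),
\]
by Theorem \ref{limits}(a) and \eqref{dix}. The second equality in the
statement is Theorem \ref{main}(ii).
\end{proof}

\end{document}
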